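\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On Biot-Savart forms and angular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a closed oriented submanifold of a closed oriented Riemannian manifold $M^n$. Cibotaru and Mari proved, by heat equation methods, that the Biot-Savart form $d^*G(L)$ extends continuously to the oriented blow-up of $L$ if the codimension is $1$, $3$ or $n$, or if it is $2$ and $L$ is minimal. We give a short proof, which consists in applying the Hodge decomposition to the angular form of a Fermi chart. The same argument shows that minimality is necessary in codimension $2$, and it yields the integral formulas for linking numbers.
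\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gauss integral computes the linking number of two knots in $\bR^3$ by pulling back the solid angle form through the difference map. The analogue of that form in $\bR^c$ is the \emph{angular form}
\begin{equation}\label{omega}
\omega:=\frac{1}{\sigma|y|^{c}}\sum_{a=1}^c(-1)^{a-1}y_a\,dy_1\wedge\ldots\wedge\widehat{dy_a}\wedge\ldots\wedge dy_c,\qquad \sigma:=|\bS^{c-1}|.
\end{equation}
It has two basic properties. It solves $d\omega=\delta_0$ in the sense of currents. It is also smooth in polar coordinates up to $|y|=0$, being the pull-back by $y/|y|$ of the normalized volume form of the sphere.

On a closed oriented Riemannian manifold $M$, Hodge theory suggests a replacement for $\omega$. Let $L\subset M$ be a closed oriented submanifold, $H_L$ its harmonic Poincar\'e dual, and $G$ the Green operator. The \emph{Biot-Savart form} of $L$ is the current
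\[
\BS(L):=d^*G(L-H_L).
\]
The role of polar coordinates is played by the oriented blow-up $\Bl_L(M)$, the manifold with boundary in which $L$ is replaced by its unit normal bundle. A form on $M\setminus L$ is \emph{extendible} if it is the restriction of a continuous form on $\Bl_L(M)$. Our aim is a short proof of the main theorem of Cibotaru and Mari \cite[Theorem 1.1]{CM}.

\begin{theorem}\label{main}
Suppose that $L\subset M^n$ has codimension $1$, $3$ or $n$, or that it has codimension $2$ and is minimal. Then $\BS(L)$ is an integrable form on $M$, smooth on $M\setminus L$ and extendible, and
\begin{equation}\label{dBS}
d\BS(L)=L-H_L.
\end{equation}
In particular, $d\BS(L)=L$ when $L$ bounds.\footnote{The term $H_L$ appears in \cite[(1.3)]{CM} but is omitted from the statement of \cite[Theorem 1.1]{CM}. It vanishes exactly when $L$ is trivial in real homology; otherwise $L$ has no primitive.}
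\end{theorem}

The hypothesis in codimension $2$ cannot be weakened, see Remark \ref{sharp}. We also recover the linking formulas \cite[Theorems 1.2 and 1.4]{CM}. The sign of the linking number is fixed in Section \ref{linking}.

\begin{theorem}\label{link}
Let $K_1,K_2\subset M^n$ be disjoint closed oriented submanifolds which bound, with $\dim K_1+\dim K_2=n-1$.
\begin{itemize}
\item[(i)] If $n=3$ and $\delta^M\subset M\times M$ is the diagonal, then
\[\lk(K_1,K_2)=\int_{K_1\times K_2}\BS(\delta^M).\]
\item[(ii)] If $K_2$ satisfies the hypothesis of Theorem \ref{main}, then
\[\lk(K_1,K_2)=(-1)^{\dim K_2}\int_{K_1}\BS(K_2).\]
\end{itemize}
\end{theorem}

The proof of Theorem \ref{main} in \cite{CM} runs through Sections 5--8 and Appendix B of that paper. The heat flow with initial value $L$ is expanded for small time, by means of transport equations and Duhamel's principle. The expansion is integrated in time, $d^*$ is applied, and the resulting terms are split by vertical degree and tested for extendibility.

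Our starting point is that $d$, unlike $d^*$, commutes with pull-back to the blow-up, so it pays to trade one for the other. Let $\beta$ be the form (\ref{omega}), written in Fermi coordinates around a point $p\in L$ and cut off. Since $d\beta=L$ near $p$, the Hodge decomposition of $\beta$ reads
\[
\BS(L)=\beta-dG(d^*\beta)+\mbox{smooth}\qquad\mbox{near }p.
\]
In codimension $1$ the error $d^*\beta$ is zero. For minimal $L$ of codimension $2$ it is bounded, and for a point it is too small to matter. In codimension $3$ it equals $\Delta v$ up to a bounded form, where $v$, and therefore $dv$, is smooth on the blow-up. Besides the Hodge theorem, the only analysis required is the textbook bound $\dist^{1-n}$ for the kernel of $dG$. No result of \cite{CM} is used, and we do not reprove its heat expansion, which is of independent interest.

Linking integrals on curved spaces were obtained earlier by Vogel \cite{Vo}, DeTurck-Gluck \cite{DG} and Bechtluft-Sachs and Samiou \cite{BSS}. For an acyclic flat bundle over a $3$-manifold, Axelrod-Singer \cite{AS} showed that the kernel of $d^*G$ extends smoothly to the blow-up of the diagonal. The corresponding question in any dimension is discussed in \cite{CHV,Ha}. Bott-Cattaneo \cite{BC} work instead with propagators built from an angular form, which extend by construction but need not be coclosed.

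The individual devices below have precedents. In codimension $2$, the Hodge decomposition of an angular form is a standard tool for circle valued maps, see for instance Badran \cite[Section 3]{Ba}. Cancelling homogeneous errors with the flat Laplacian, as we do in Lemma \ref{three}, is the usual way to expand a Green function \cite{LP}. Sun-Zhang \cite[Section 3]{SZ} use it to obtain detailed expansions of Green currents in codimension $3$. Finally, Lemma \ref{mean} is a coordinate counterpart of \cite[Proposition 8.5]{CM}. What we add is the observation that, once the correction to $\beta$ is written as an exact form, its coefficients never have to be computed.

\section{Hodge theory and the Green operator}

We follow the sign conventions of \cite{CM}. An integrable form $\alpha$ is identified with the current $\psi\mapsto\int_M\alpha\wedge\psi$, and $L$ with $\psi\mapsto\int_L\psi$. Operators on forms are extended to currents by weak continuity. We write $c$ for the codimension of $L$, $\Delta=dd^*+d^*d$, and $\cH$ for the projection onto harmonic forms, so that $H_L=\cH L$. We use two standard facts.

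\begin{itemize}
\item[(A)] The operator $G$ commutes with $d$ and $d^*$, and it satisfies $G\cH=0$ and $\Delta G=G\Delta=1-\cH$. For a current $T$, the form $\cH T$ is smooth, and $GT$ is smooth on every open set where $T$ is smooth \cite[Chapter V]{dR}.
\item[(B)] For $n\geq2$, $dG$ is an integral operator whose kernel is smooth off the diagonal and bounded by $C\dist(z,w)^{1-n}$. This holds for every pseudodifferential operator of order $-1$ on $M$ \cite[Chapter 7, \S 2]{Ta}, and $G$ has order $-2$ since it is a parametrix of $\Delta$.
\end{itemize}

By (A), every current decomposes as
\begin{equation}\label{hodge}
T=\cH T+dGd^*T+d^*GdT.
\end{equation}
Moreover, $\BS(L)=d^*GL$ is smooth on $M\setminus L$, and (\ref{dBS}) is the case $T=L$ of (\ref{hodge}). It remains to study $\BS(L)$ near $L$, for which we record two consequences of (B).

\begin{lemma}\label{pot}
Let $n\geq 2$, let $f$ be an integrable form on $M$ and let $p\in M$.
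\begin{itemize}
\item[(i)] If near $p$ the form $f$ is bounded, or just in $L^q$ with $q>n$, then $dGf$ is continuous near $p$.
\item[(ii)] If $n\geq3$ and $|f|\leq C\dist(\cdot,p)^{2-n}$, then $|dGf|\leq C'\dist(\cdot,p)^{5/2-n}$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel in (B) defines a bounded operator on $L^1$, so $dGf$ is the integrable form obtained by integrating $f$ against it.

(i) The part of $f$ supported away from $p$ contributes a form which is smooth near $p$, so we may assume $f\in L^q(M)$. Cutting off the kernel within distance $\epsilon$ of the diagonal produces continuous forms. They converge uniformly to $dGf$ by H\"older's inequality, because the conjugate exponent $q'$ satisfies $(n-1)q'<n$.

(ii) Weaken the hypothesis to $|f|\leq C\dist(\cdot,p)^{3/2-n}$. The part of $f$ away from $p$ contributes a bounded form. For the rest, use in a chart centered at $p$ the scaling identity
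\[
\int_{\bR^n}|z-w|^{1-n}|w|^{3/2-n}\,dw=C_n|z|^{5/2-n},
\]
in which the integral converges because $n\geq3$.
\end{proof}

\section{The angular form of a Fermi chart}

Fix $p\in L$. Near $p$, choose oriented coordinates $x$ on $L$ and an orthonormal normal frame $\nu_1,\ldots,\nu_c$ which, followed by an oriented basis of $TL$, gives the orientation of $M$. The Fermi chart $(y,x)\mapsto\exp_x(\sum y_a\nu_a)$ identifies a product of small balls with a neighborhood $U$ of $p$, in which $L=\{y=0\}$. Put
\[
r:=|y|,\qquad \theta:=y/r,\qquad \partial_a:=\partial/\partial y_a,\qquad E:=\sum y_a\partial_a.
\]
The Gauss lemma for submanifolds \cite[Chapter 2]{Gr} says that $E=r\nabla r$. Over $U$, the blow-up is obtained by allowing $r=0$ in the polar coordinates $(r,\theta,x)$.

Take $\chi\in C_c^\infty(U)$ equal to $1$ near $p$, and define
\begin{equation}\label{defs}
\mu:=\chi\,dy_1\wedge\ldots\wedge dy_c,\qquad
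\beta:=\frac{\iota_E\mu}{\sigma r^c},\qquad
f:=-\frac{\iota_Ed^*\mu}{\sigma r^c}.
\end{equation}
The forms $\beta$ and $f$ are $O(r^{1-c})$, so they are integrable on $M$ when extended by zero. Near $p$, $\beta$ is the angular form (\ref{omega}) in the variables $y$.

\begin{prop}\label{key}
The current $\BS(L)-\beta+dGf$ is smooth near $p$.
\end{prop}

\begin{proof}
Let $u=u(r)$ be a primitive of $r^{1-c}/\sigma$. Then $u\in W^{1,1}_{\rm loc}(U)$ and $\nabla u=E/(\sigma r^c)$. The rule $d^*(u\xi)=u\,d^*\xi-\iota_{\nabla u}\xi$, for smooth $\xi$, therefore holds in the sense of currents. Applying it twice gives
\[
\beta=u\,d^*\mu-d^*(u\mu),\qquad d^*\beta=d^*(u\,d^*\mu)=f.
\]
Hence (\ref{hodge}) with $T=\beta$ yields
\[
\BS(L)-\beta+dGf=d^*G(L-d\beta)-\cH\beta.
\]
Since $d\omega=\delta_0$, the current $L-d\beta$ vanishes near $p$. By (A), the right hand side is smooth there.
\end{proof}

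Let $h$ be the mean curvature vector of $L$, that is, the trace of the second fundamental form. It is zero when $\dim L=0$.

\begin{lemma}\label{mean}
At points of $L$ near $p$, the forms $d^*\mu$ and $\iota_h\mu$ agree on normal vectors.
\end{lemma}

\begin{proof}
At such a point take an orthonormal basis $\{e_i\}$ whose vectors are tangent or normal to $L$. The function $y_a$ is linear along normal geodesics, so its Hessian $\nabla dy_a$ vanishes on pairs of normal vectors. As $y_a=0$ on $L$, it follows that $\tr\nabla dy_a=-dy_a(h)$. From $d^*=-\sum_i\iota_{e_i}\nabla_{e_i}$ and $\nabla_e\mu=\sum_a\nabla_edy_a\wedge\iota_{\partial_a}\mu$ we get
\[
d^*\mu=\iota_h\mu+\sum_{a,i}\nabla_{e_i}dy_a\wedge\iota_{e_i}\iota_{\partial_a}\mu.
\]
In each term of the sum, the second factor is zero if $e_i$ is tangent, and the first factor vanishes on normal vectors if $e_i$ is normal.
\end{proof}

\section{Extension to the blow-up}

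Only codimension $3$ calls for a correction of $\beta$.

\begin{lemma}\label{three}
Let $c=3$. There are smooth $1$-forms $\zeta_a$ with compact support in $U$ such that, for $v:=\sum\theta_a\zeta_a$, the current $f-\Delta v$ is a bounded form. The current $dv$ is an integrable form.
\end{lemma}

\begin{proof}
Let $\cI_m$ be the space of smooth $1$-forms with compact support in $U$ that are $O(r^m)$. By Taylor's formula, it is spanned by the forms $P\xi$, where $\xi\in\cI_0$ and $P$ is a homogeneous polynomial of degree $m$ in $y$. By (\ref{defs}) we have $r^3f\in\cI_1$.

The product rule $\Delta(u\zeta)=(\Delta u)\zeta-2\nabla_{\nabla u}\zeta+u\Delta\zeta$ and the identity $\nabla(1/r)=-E/r^3$ give, away from $L$,
\[
\Delta(\zeta/r)=r^{-3}A\zeta,\qquad A\zeta:=2\nabla_E\zeta+(\diver E-3)\zeta+r^2\Delta\zeta.
\]
The operator $A$ has smooth coefficients. Here $\diver E-3=E(\log\sqrt{\det g})$ is $O(r)$, where $g$ is the matrix of the metric, and $\nabla_E(P\xi)=mP\xi+O(r^{m+1})$. For $m=2$ we also have $\Delta(P\xi)=-(\sum_a\partial_a^2P)\xi+O(r)$, since the $dy_a$ are orthonormal along $L$. Therefore
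\[
A(y_a\xi)-2y_a\xi\in\cI_2,\qquad
A\big((y_ay_b-\delta_{ab}r^2)\xi\big)-4y_ay_b\xi\in\cI_3.
\]
These relations show that $\cI_1\subset A\cI_1+\cI_2$ and $\cI_2\subset A\cI_2+\cI_3$. So there is $\zeta=\sum y_a\zeta_a\in\cI_1$ with $r^3f-A\zeta\in\cI_3$. For $v=\zeta/r$, this means that $f-\Delta v$ is bounded on $M\setminus L$.

Finally, $\nabla^jv=O(r^{-j})$ is integrable for $j\leq2$, and the tube $\{r=\epsilon\}$ has area $O(\epsilon^2)$. Integration by parts leaves no boundary terms as $\epsilon\to0$, so the currents $dv$ and $\Delta v$ are given by their pointwise expressions.
\end{proof}

\begin{prop}\label{normal}
Under the hypothesis of Theorem \ref{main}, near $p$ the current $\BS(L)$ is a sum of integrable forms
\begin{equation}\label{nf}
\BS(L)=\beta-dv+R,
\end{equation}
where $v$ is as in Lemma \ref{three} if $c=3$ and $v=0$ otherwise. The remainder $R$ is continuous if $c\leq3$, and it is $O(r^{5/2-n})$ if $c=n>3$.
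\end{prop}

\begin{proof}
Define $R$ by (\ref{nf}). Since $dG\Delta v=dv$, Proposition \ref{key} says that $R+dG(f-\Delta v)$ is smooth near $p$.

If $c=1$, then $d^*\mu$ is a function, so $f=0$.

If $c=2$ and $h=0$, the functions $(d^*\mu)(\partial_a)$ are $O(r)$ near $p$ by Lemma \ref{mean}. Thus $f$ is bounded near $p$ and Lemma \ref{pot}(i) applies.

If $c=3$, then $f-\Delta v$ is bounded and Lemma \ref{pot}(i) applies again.

If $c=n>3$, every vector at $p$ is normal, so $d^*\mu=O(r)$ by Lemma \ref{mean}. Thus $f=O(r^{2-n})$ and Lemma \ref{pot}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Smoothness on $M\setminus L$ and (\ref{dBS}) were noted after (\ref{hodge}). Integrability follows from Proposition \ref{normal}, as $p\in L$ is arbitrary. It remains to see that the three terms of (\ref{nf}) extend near $p$.

The forms $\beta$ and $v$ are smooth in $(r,\theta,x)$ up to $r=0$. So is $dv$, because $d$ commutes with pull-back. If $c\leq3$, then $R$ is continuous on a neighborhood of $p$ in $M$, and so is its pull-back. If $c=n>3$, then $R$ has degree $n-1$. A product of $n-1$ of the forms $dy_a=\theta_a\,dr+r\,d\theta_a$ contains $dr$ at most once, so it is divisible by $r^{n-2}$. The pull-back of $R$ is therefore $O(r^{1/2})$ and extends by zero.
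\end{proof}

\begin{remark}\label{sharp}
In codimension $2$, $\BS(L)$ is extendible \emph{only if} $L$ is minimal. To see this, let $L$ be arbitrary with $c=2$. The function $\eta:=r^2f$ is smooth and vanishes on $L$, and $d\eta=-\frac1{2\pi}\iota_h\mu$ at $p$ by Lemma \ref{mean}. We have $\eta\log r\in W^{2,1}$, $E\eta=\eta+O(r^2)$ and, away from $L$, $\Delta\log r=O(1/r)$. The product rule then gives $\Delta(-\frac12\eta\log r)=f+O(|\log r|)$. By Proposition \ref{key} and Lemma \ref{pot}(i), near $p$,
\[
\BS(L)=\beta+\frac{\eta}{2r}\,dr+\frac12\log r\,d\eta+\mbox{continuous}.
\]
The first two terms extend. If $h(p)\neq0$, the value of the third on $\partial_r$ is unbounded along some normal geodesic from $p$. For a curve in $\bR^3$, this is the classical logarithmic term in the velocity field of a vortex filament \cite[\S7.1]{Bat}.
\end{remark}

\section{Formulas for linking numbers}\label{linking}

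Let $S$ be a compact oriented manifold of dimension $c$, and let $F:S\to M$ be a smooth map transverse to $L$ with $F(\partial S)\cap L=\emptyset$. The intersection number $I(S,L)$ counts a point of $F^{-1}(L)$ positively when the orientation of $S$ followed by that of $L$ is the orientation of $M$. For $K_1,K_2$ as in Theorem \ref{link}, write $K_1=\partial S_1$ with $S_1$ compact, oriented, immersed and transverse to $K_2$. As in \cite{CM}, the linking number is
\[
\lk(K_1,K_2):=I(S_1\times K_2,\delta^M)=(-1)^{\dim K_2}I(S_1,K_2).
\]

\begin{prop}\label{stokes}
Under the hypothesis of Theorem \ref{main},
\[
I(S,L)=\int_{\partial S}F^*\BS(L)+\int_SF^*H_L.
\]
\end{prop}

\begin{proof}
For $s\in F^{-1}(L)$, use (\ref{nf}) at $p=F(s)$. By transversality, $y\circ F$ is a chart of $S$ around $s$, and it preserves orientation exactly when $s$ counts positively. Let $D_\epsilon(s)$ be the ball of radius $\epsilon$ in this chart. Over $\partial D_\epsilon(s)$, the integral of $F^*\beta$ is the sign of $s$, and that of $F^*dv$ is zero. The integral of $F^*R$ tends to zero with $\epsilon$: for $c=1$ by continuity, and for $c>1$ because the sphere has area $O(\epsilon^{c-1})$. Now apply Stokes' theorem outside these balls, where $dF^*\BS(L)=-F^*H_L$, and let $\epsilon\to0$.
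\end{proof}

\begin{proof}[Proof of Theorem \ref{link}]
For (ii), take $S=S_1$ and $L=K_2$ in Proposition \ref{stokes}, and note that $H_{K_2}=0$ since $K_2$ bounds.

For (i), take $S=S_1\times K_2$ and $L=\delta^M$, which has codimension $3$ in $M\times M$. By the K\"unneth formula, $H_{\delta^M}$ is a sum of forms $\pi_1^*\alpha_1\wedge\pi_2^*\alpha_2$, where $\pi_1,\pi_2$ are the projections and $\alpha_1,\alpha_2$ are harmonic. Each $\int_{K_2}\alpha_2$ is zero because $K_2$ bounds, and so $\int_{S_1\times K_2}H_{\delta^M}=0$.
\end{proof}

\end{document}
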